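# Which Miller–Morita–Mumford numbers are independent of the fibering?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Church, Crossley and Giansiracusa classified the MMM numbers determined by the cobordism class of the total space. In every fibre dimension $d\ne5$, we show that each of the other MMM numbers takes arbitrarily many values on the fiberings of one suitable manifold over one base. We also classify the MMM numbers determined by the diffeomorphism types of total space, base and fibre together. For surface bundles this answers two questions of Church, Farb and Thibault.

## 1. Results

Manifolds are smooth, closed, connected and oriented, and cohomology is rational. Diffeomorphisms and homeomorphisms preserve orientation unless stated otherwise. A *bundle* is a submersion $\pi:E^{n+d}\to B^n$ with connected fibre $F$. Its vertical tangent bundle is oriented by $TE=\pi^*TB\oplus T_\pi$.

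For $X\in H^*(BSO(d))$, put $\kappa_X(\pi)=\pi_!X(T_\pi)$. Ebert [E2] proved that $\kappa_{L_w}=0$ for odd $d$, where $L_w$ is the Hirzebruch class of degree $4w$. Let $G_d$ be $H^{>d}(BSO(d))$ with degrees lowered by $d$, taken modulo the span of the $L_w$ when $d$ is odd. Let $\mathcal C_d$ be the free graded-commutative algebra on $G_d$, with generators written $\kappa_X$. An element $x\in\mathcal C_d$ of degree $n\ge1$ defines the *MMM number*
$$x^\#(\pi)=\langle x(\pi),[B]\rangle .$$

A *Pontryagin class* will mean a symmetric polynomial in the Pontryagin roots $z_j=y_j^2$, where $1\le j\le m=\lfloor d/2\rfloor$. Put $s_i=\sum_jz_j^i$. Call $x$

* *near-primitive* if $x=\kappa_X$ with $X\in\mathbb Q[s_i:4i>n]$;
* *almost primitive* if $x=\kappa_X$ with $X\in\mathbb Q[s_i:4i\ge n]$.

These are the notions of [CCG] and [GRW], respectively. Since the $s_i$ are additive, an almost primitive class satisfies
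$$\kappa_X^\#(\pi)=X[E]-s_{n/4}[B]\cdot\frac{\partial X}{\partial s_{n/4}}[F].\tag{1}$$
The last term is absent in the near-primitive case.

### Previous results

* Church, Farb and Thibault [CFT] considered surface bundles of genus at least 2, with $e_k=\kappa_{e^{k+1}}$. They called a class *geometric* if its number depends only on the diffeomorphism type of $E$, and proved that $e_{2k-1}$ is geometric. Their Questions 1.3 and 1.5 ask whether $e_{2k}$ is geometric, and which polynomials in the $e_k$ are. They single out $e_1^2$ as unknown.
* The main theorem of Church, Crossley and Giansiracusa [CCG] says that $x^\#$ depends only on the cobordism class of $E$ exactly when $x$ is near-primitive.
* Galatius and Randal-Williams [GRW] treated even $d\neq4$. They showed that, up to scaling, the identities (1) are the only constraints relating MMM numbers to the cobordism classes of $E$, $B$ and $F$.

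The last two results compare bundles with cobordant total spaces. They do not produce two fiberings of one manifold.

### New results

**Theorem 1.** *Let $d\ge2$, $d\ne5$, and let $x\in\mathcal C_d$ have degree $n\ge1$.*

*(a) If $x$ is not near-primitive, then for every $N$ there are manifolds $E,B$ and bundles $\pi_1,\dots,\pi_N:E\to B$ whose numbers $x^\#(\pi_j)$ are pairwise distinct.*

*(b) If $x$ is not almost primitive, these bundles can also be chosen to have diffeomorphic fibres.*

Combining this with (1) and Novikov's topological invariance of rational Pontryagin classes gives the following classification.

**Corollary 2.** *For such $d$ and $x$, the class $x$ is near-primitive if and only if $x^\#$ is determined by any one of the following:*

1. *the cobordism class of $E$;*
2. *the homeomorphism type of $E$;*
3. *the diffeomorphism type of $E$;*
4. *the diffeomorphism types of $E$ and $B$.*

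*It is almost primitive if and only if $x^\#$ is determined by the diffeomorphism types of $E$, $B$ and $F$.*

**Corollary 3.** *A homogeneous polynomial of positive degree in $e_1,e_2,\dots$ is geometric if and only if it is a scalar multiple of some $e_{2k-1}$. For any other such polynomial and any $N$, some aspherical manifold fibres over one base, with one fibre genus $g\ge2$, in $N$ ways with distinct numbers.*

Reversing the orientations of both base and fibre changes the sign of $e_{2k}^\#$. Corollary 3 is not an artefact of this: it shows that $|e_{2k}^\#|$ also depends on the fibering.

### The excluded dimension

The proof in [CCG] quotes Ebert's detection theorem [E1], which I do not use. One reason is that I need detecting bundles over special bases. The other concerns odd dimensions.

In the arXiv version of [E1], the odd-dimensional induction starts from the assertion that the only Pontryagin classes with $\kappa_X=0$ on the universal linear $\mathbb{CP}^2$-bundle are combinations of the $L_w$. This fails in degree 24: the Pontryagin classes of that degree span a space of dimension 4, while $\dim H^{20}(BSU(3))=2$. The extra kernel comes from period polynomials of cusp forms. Section 5 overcomes this for odd $d\ge7$. I leave the case $d=5$ open.

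For $d=3$ we have $G_3=0$, so there is nothing to prove.

## 2. Sums and switches

For a bundle $W\to B$, let $\kappa(W):G_d\to H^*(B)$ be the linear map $X\mapsto\kappa_X(W)$.

Suppose $W,W'\to B$ have sections with the same normal bundle $\nu$, oppositely oriented. Their fibrewise connected sum satisfies
$$\kappa(W\#W')=\kappa(W)+\kappa(W')-\kappa(S(\nu\oplus\mathbb R)).\tag{2}$$
Indeed, $W\sqcup W'$ and $(W\#W')\sqcup S(\nu\oplus\mathbb R)$ are assembled from the same four pieces, and we may compute with Chern–Weil forms of connections that are cylindrical near the cuts. The last term vanishes if $\nu$ is trivial. It always vanishes on Pontryagin classes, because the vertical tangent bundle of $S(\nu\oplus\mathbb R)$ is stably pulled back from $B$.

We use the following terms.

* A bundle is *framed* if it contains a product subbundle $B\times D^d$. Framed bundles can be summed, and the sum is framed.
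* An *adapter* for a vector bundle $\nu$ over $B$ is a bundle with two disjoint sections, one with normal bundle $\nu$ and one with trivial normal bundle. We orient adapters as the gluing requires.
* A *step* is a framed bundle whose fibre is a surface of positive genus. It *has a handle* if it contains a product subbundle with fibre a one-holed torus.

**Lemma 4.** *Let $P\to C$ be a step with a handle, with vertical tangent bundle $V$. Then $Z(P)=P\times_CP\to P$ is an adapter for $V$. Hence $Z(P)\times T^{d-2}$ is an adapter for $V\oplus\mathbb R^{d-2}$.*

*Proof.* The diagonal has normal bundle $V$. Let $\gamma$ be a nonseparating circle in the one-holed torus. Collapsing the complement of the handle gives a map $P\to T^2$. Projecting onto $\gamma$ and smoothing, we obtain $\theta:P\to\gamma$ whose restriction to $C\times\gamma$ is the projection.

Send $y\in P$ to the point antipodal to $\theta(y)$ on the copy of $\gamma$ in the fibre of $y$. This map has no fixed points, so its graph misses the diagonal. The graph has trivial normal bundle because $V$ is trivial on $C\times\gamma$. ∎

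The next lemma generalises the regluing with which Salter [Sa] constructed 4-manifolds with many fiberings.

**Lemma 5.** *Let the bundles $p,q:M\to B$ have a common section $\sigma$, and let $W\to B$ be a bundle that can be summed along $\sigma$. Then $p\#W$ and $q\#W$ can be realised on the same manifold. They agree on the part coming from $W$, and equal $p$ and $q$ on $M$ outside a small neighbourhood of $\sigma(B)$.*

*Proof.* Along $\sigma$, both vertical bundles are canonically the oriented normal bundle $\nu$. Fibrewise exponential maps give two tubular neighbourhoods inducing the identity on $\nu$. By uniqueness of tubular neighbourhoods, there is a diffeomorphism $h$, supported near $\sigma(B)$ and fixing it, with $qh=p$ near $\sigma(B)$. Replace $q$ by $qh$ and form the sum there. ∎

A *switch* over $B$ is a pair of bundles $p,q:M\to B$ that both restrict to the projection on some $B\times D^d\subset M$. Its *difference* is $\delta=\kappa(p)-\kappa(q)$. It is *balanced* if the two fibres are diffeomorphic.

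Switches can be summed with each other and with framed bundles. By Lemma 5 and (2), attaching an adapter along a common section produces a switch without changing $\kappa(p)-\kappa(q)$.

Fix $x\ne0$ of degree $n=\dim B$. Let $x_r$ be its component of greatest word length $r$ in the generators. Every degree-preserving linear map $u:G_d\to H^*(B)$ extends multiplicatively, giving a number $x^\#(u)$ that is polynomial of degree at most $r$ in $u$. Define a multilinear form by
$$\Phi(u_1,\dots,u_r)=\text{the coefficient of }t_1\cdots t_r\text{ in }x_r^\#\Big(\sum t_iu_i\Big).$$

**Lemma 6.** *Suppose a switch and framed bundles $W_2,\dots,W_r$ over $B$ satisfy*
$$\Phi(\delta,\kappa(W_2),\dots,\kappa(W_r))\ne0.$$
*Then for every $N$, some manifold has $N$ fiberings over $B$ with distinct values of $x^\#$. If the switch is balanced, their fibres are diffeomorphic.*

*Proof.* Sum $K=rN$ copies of the switch and $t_i$ copies of each $W_i$. Use $p$ on $j$ copies of the switch and $q$ on the others. This gives bundles $\pi_0,\dots,\pi_K$ on one manifold, with
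$$\kappa(\pi_j)=K\kappa(q)+j\delta+\sum_{i\ge2}t_i\kappa(W_i).$$
The number $x^\#(\pi_j)$ is a polynomial in $j,t_2,\dots,t_r$ whose coefficient of $jt_2\cdots t_r$ is nonzero. Choose integers $t_i\ge0$ for which it is nonconstant in $j$. Its degree is at most $r$, so it takes at least $N$ values for $0\le j\le K$. In the balanced case all fibres are connected sums of the same manifolds. ∎

## 3. Detection over towers

A *tower* is a manifold with a sequence of steps leading down to a point or a circle. A *test bundle* is a framed bundle over a tower. Composing a test bundle with the top step of its base gives another test bundle. A product of test bundles is again one, provided at most one base has odd dimension.

Let $\mathcal N_d\subset H^{>d}(BSO(d))$ be the graded subspace of classes whose numbers vanish on all test bundles.

The first examples come from the Atiyah–Kodaira construction, iterated as by Miller and Morita [Mi, Mo].

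**Lemma 7.** *For $k\ge1$ there is a tower $A_k$ of dimension $2k$ whose top step has a handle and has vertical bundle $V_k$ with $\int_{A_k}e(V_k)^k\ne0$.*

*Proof.* First, every finite cover $\widetilde Y$ of an even-dimensional tower $Y$ is finitely covered by a tower. To see this, let $Y\to C$ be the top step. The map $\widetilde Y\to C$ factors as a bundle over a finite cover $C'$ of $C$. A component of the preimage of the framed section is a finite cover of $C'$. By induction on dimension, it is finitely covered by a tower $C''$. Then $\widetilde Y\times_{C'}C''\to C''$ is a step.

Take $A_1$ of genus 2. Given $A_k$, Lemma 4 provides three disjoint sections of $Z=Z(A_k)$: the diagonal $\Delta$ and two parallel framed sections $\sigma_1,\sigma_2$. Consider the double covers of a fibre branched exactly at $\Delta$ and $\sigma_1$, with a marked point over $\sigma_2$. They form a finite nonempty set and have no automorphisms. Hence, over a finite cover $\widetilde A$ of $A_k$, they assemble to a fibrewise branched cover $\phi:W\to\widetilde Z$. We may take $\widetilde A$ to be a tower. The marked point frames $W\to\widetilde A$.

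Let $R\subset W$ be the ramification locus. The vertical Euler classes satisfy $\phi^*e_Z=e_W+[R]$, and both $e_W$ and $[R]$ restrict to $\frac12\phi^*e_Z$ on $R$. The component over $\sigma_1$ has zero Euler class, so
$$\int_We_W^{k+1}=2\int_{\widetilde Z}e_Z^{k+1}-(2-2^{-k})\int_{\widetilde A}e(V_k)^k .$$
The first integral on the right vanishes, since $e_Z$ is pulled back from $A_k$. The second does not. Put $A_{k+1}=W\#(\widetilde A\times T^2)$. ∎

In particular $s_i[A_{2i}]\ne0$, by (1).

For a function of two or more variables, define an operator acting on the first two:
$$\mathcal Dg(a,b,\dots)=g(a,b,\dots)-g(a,a+b,\dots)-g(a+b,b,\dots).$$
For a symmetric polynomial $X$ in two variables, put $g_X=X(a^2,b^2)/(ab)$. Direct calculation gives
$$ab(a+b)\,\mathcal Dg_{s_w}=a^{2w+1}+b^{2w+1}-(a+b)^{2w+1}.\tag{3}$$

The use below of $\mathbb{CP}^2$-bundles, an extra circle and product bundles follows ideas of [E1].

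**Lemma 8.** *If $X\in\mathcal N_5$, then $\mathcal Dg_X=0$. For each $w\ge2$ there is a test bundle with 5-dimensional fibres whose total space $K_w$ has dimension $4w$ and satisfies $s_w[K_w]\neq0$.*

*Proof.* Let $X$ have degree $4w\ge8$, and let $\alpha,\beta$ be line bundles with Chern classes $a,b$. By the localisation formula, the class $\kappa_X$ of $\mathbb P(\mathbb C\oplus\alpha\oplus\bar\beta)$ is
$$g_X(a,-b)+g_X(-a,-a-b)+g_X(b,a+b)=-\mathcal Dg_X(a,b).$$
This is a symmetric polynomial of degree $2w-2$.

Take $i,j\ge0$ with $i+j+1=2w-2$, setting $A_0=\mathrm{pt}$, $V_0=\mathbb C$ and $Z(A_0)=T^2$. Over $A_i\times A_j\times T^2$, let $\alpha$ be $V_i$ tensored with a degree-one line bundle on $T^2$, and let $\beta=V_j$. The resulting number is a nonzero multiple of the coefficient of $a^{i+1}b^j$ in $\mathcal Dg_X$.

Compose with the projection to $A_i\times A_j\times S^1$. The fibres become 5-dimensional and the number is unchanged. This bundle has a section in $\mathbb P(\mathbb C)$ with normal bundle $V_i\oplus V_j\oplus\mathbb R$. Attach the adapter
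$$Z(A_i)\times Z(A_j)\times T^2\longrightarrow A_i\times A_j\times S^1.$$
Its number vanishes, because its vertical bundle is pulled back from $Z(A_i)\times Z(A_j)$. By (2), we obtain a test bundle with the original number.

By symmetry, these coefficients determine $\mathcal Dg_X$. This proves the first claim. The second follows from (3) and (1). ∎

For a Pontryagin class $X$, write
$$X=\sum_iz_1^iX_i(z_2,\dots,z_m).$$
Thus $X(V\oplus V')=\sum_ie(V)^{2i}X_i(V')$ when $V$ has rank 2 and $V'$ has rank $d-2$. The next lemma is proved in Section 5. It is needed only for odd $d$.

**Lemma 9.** *Let $X(z_1,z_2,z_3)$ be symmetric and homogeneous of polynomial degree $w\ge2$. If $\mathcal Dg_{X_i}=0$ for $1\le i\le w-2$, then $X$ is a linear combination of $L_w$ and $s_w$.*

**Proposition 10.** *Let $d\ge2$ and $d\ne3,5$.*

*(A) Suppose $d\ge4$, and let $X$ be a Pontryagin class of degree $4w=n+d>d$. Let $h$ be either the largest integer $\le n/4$ or the largest integer $<n/4$. If $X_i\in\mathcal N_{d-2}$ for $1\le i\le h$, then $X\in\mathbb Q[s_i:i>h]$, after subtracting a multiple of $L_w$ when $d$ is odd.*

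*(B) The space $\mathcal N_d$ is zero for even $d$ and is spanned by the $L_w$ for odd $d$. Equivalently, the functionals $X\mapsto\kappa_X^\#(W)$ of test bundles span the graded dual of $G_d$.*

*Proof.* We use induction on $d$.

**(A)** It suffices to arrange that $X_i=0$ for $1\le i\le h$. Then $X$ is a combination of monomial symmetric functions whose nonzero exponents all exceed $h$. Each of these is a polynomial in power sums whose indices are sums of those exponents.

For even $d$, the required vanishing follows from (B) for $d-2$. For $d=7$ we have $h=w-2$, and Lemmas 8 and 9 apply.

For odd $d\ge9$, write $y\coth y=\sum\ell_iy^{2i}$; all the $\ell_i$ are nonzero. By induction, $X_i=c_iL_{w-i}$ for $1\le i\le h$. The coefficients of $z_1^iz_2z_3^{w-i-1}$ and $z_1z_2^iz_3^{w-i-1}$ in $X$ are equal, so $c_i\ell_1=c_1\ell_i$. If $h\geq1$, subtract $(c_1/\ell_1)L_w$.

**(B)** Let $X\in\mathcal N_d$ have degree $n+d$. If $d=2m$, the product of the top steps of $A_{k_1},\dots,A_{k_m}$ detects the coefficient of $y_1^{k_1}\cdots y_m^{k_m}$ whenever all $k_j\ge1$. This settles $d=2$, and shows in general that $X$ is a Pontryagin class. Write $n+d=4w$.

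Taking products of the top step of $A_{2i}$ with test bundles shows that $X_i\in\mathcal N_{d-2}$ for $1\le i\le n/4$. By (A), we may assume that $X$ is a combination of the products $s_\mu=\prod s_{\mu_j}$, where $\mu$ is a partition of $w$ with all parts greater than $n/4$. By (1), $X[M]=0$ for the total space $M$ of every test bundle of these dimensions.

For such a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, construct a test bundle $M_\lambda$ with $n$-dimensional base as follows. Factors not mentioned are mapped to a point.

* If $d$ is even, take $M_\lambda=\prod A_{2\lambda_j}$ and map the first factor to its $n$-dimensional stage.
* If $d$ is odd and $\lambda=(w)$, map $M_\lambda=K_w$ to the $n$-dimensional stage of its base.
* If $d$ is odd, $\lambda_1\ge2$ and there are at least two parts, take $M_\lambda=K_{\lambda_1}\times\prod_{j\ge2}A_{2\lambda_j}$. Map the first factor to $S^1$ and the second to its $(n-1)$-dimensional stage.

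The number $s_\mu[M_\lambda]$ vanishes unless $\mu$ refines $\lambda$, and is nonzero for $\mu=\lambda$. So the conditions $X[M_\lambda]=0$ are linearly independent.

The only omitted partition is $(1,\dots,1)$, which occurs when $d$ is odd and $n\le3$. In that case the solution space is one-dimensional and contains $L_w$, by Ebert's vanishing theorem. In every other case $X=0$. ∎

## 4. Two switches, and the proof of Theorem 1

Let $\iota$ be the involution of $G_d$ that fixes Pontryagin classes and negates their products with the Euler class. It is the identity for odd $d$.

### The mirror switch

Let $Y\to C$ be a step, and put $Y^\circ=Y\setminus(C\times\operatorname{int}D^2)$. Choose a genus-two surface $R$ with a free orientation-reversing involution $\tau$, and a small disc $D\subset R$ disjoint from $\tau D$. In $C\times R$, replace $C\times D$ by $Y^\circ$ and $C\times\tau D$ by its mirror image.

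The result is a step $P\to C$ with a handle. The involution extends to a free orientation-reversing involution $\tau$ of $P$ over $C$. There is a degree-one map $c:P\to Y$ over $C$ that is the identity on the first $Y^\circ$ and sends the rest into $C\times D^2$.

**Lemma 11.** *There is a linear map $\delta_0:G_d\to H^*(P)$ with the following property. For every framed bundle $W\to P$, with $u=\kappa(W)$, there is a balanced switch over $P$ with difference*
$$\delta_0+u+\tau^*u\iota .$$

*Proof.* Summing $W$ with the trivial bundle having the oppositely oriented fibre does not change $u$. We may therefore assume that its fibre has an orientation-reversing diffeomorphism.

Let $p_0,q_0:(P\times_CP)\times T^{d-2}\to P$ be the two projections. The map $y\mapsto(y,\tau y,*)$ is a common section of $p_0$ and $\tau q_0$. Its normal bundle is $V\oplus\mathbb R^{d-2}$, where $V$ is the vertical bundle of $P\to C$. Using Lemma 5, attach the adapter of Lemma 4 along this section. Then attach $W$ along the adapter's framed section.

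This gives bundles $p,q'$ on one manifold. By (2), each of $\kappa(p)$ and $\kappa(q')$ equals $u$ plus a term independent of $W$.

Put $q=\tau q'$. Composition with $\tau$ reverses the induced orientation of the fibres, so
$$\kappa(q)=-\tau^*\kappa(q')\iota .$$
Since $\tau$ has no fixed points, the diagonal $y\mapsto(y,y,*)$ is untouched. It is a common section of $p$ and $q$. Attaching an adapter along it gives a switch with the stated difference.

Both fibres are connected sums of the same manifolds, up to orientation. Each summand has an orientation-reversing diffeomorphism, so the switch is balanced. ∎

Apply the lemma both to $W$ and to a trivial bundle. It follows that if
$$\Phi(u+\tau^*u\iota,u_2,\dots,u_r)\ne0,\tag{4}$$
then some balanced switch satisfies $\Phi(\delta,u_2,\dots,u_r)\ne0$.

### The fibre-product switch

**Lemma 12.** *Let $d\ge4$, and let $X$ be a Pontryagin class of degree $n+d$. Suppose $X_i\notin\mathcal N_{d-2}$ for some $1\le i\le n/4$. Then there is a switch with $\kappa_X^\#(p)\ne\kappa_X^\#(q)$. If $i<n/4$, it can be chosen balanced.*

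*Proof.* Choose a test bundle $U\to Y$ with $(d-2)$-dimensional fibre $F_U$ and $\kappa_{X_i}^\#(U)\ne0$. Then $\dim Y=n+2-4i\ge2$. Let $Y\to Y'$ be the top step, and let $\Sigma\subset Y$ be one of its fibres. Let $A\to A'$ be the top step of $A=A_{2i}$.

Over $C=A'\times Y'$, form the step
$$P=(A\times Y')\ \#\ (A'\times Y)\ \#\ (C\times\Sigma),$$
attaching the last two summands to the first, away from its handle. Its total space has dimension $n$. The degree-one collapses onto the last two summands give maps
$$c_1:P\to A'\times Y\to Y,\qquad c_2:P\to C\times\Sigma\to\Sigma\subset Y.$$

Put $U_k=c_k^*U$ and $M_k=U_k\times_CP$. Let $p_k:M_k\to U_k\to P$ be the map through the first factor, and let $q_k:M_k\to P$ be the second projection. The framed section $\sigma$ of $U_k$ gives a common section $y\mapsto(\sigma y,y)$. Its normal bundle has an adapter by Lemma 4. So each pair $(p_k,q_k)$ yields a switch with difference $\kappa(p_k)-\kappa(q_k)$.

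The bundle $q_k$ is pulled back from $C$, so $\kappa_X^\#(q_k)=0$. The bundle $p_k$ is the fibre product of $U_k$ with the pullback of $P\to C$. By (2), suppressing pullbacks from $C$,
$$\kappa_X(p_k)=\sum_{j\ge1}\big(\kappa_{e^{2j}}(A\to A')+\kappa_{e^{2j}}(Y\to Y')\big)\,c_k^*\kappa_{X_j}(U).$$

For $k=1$ we may integrate over $A'\times Y$. The terms involving $Y\to Y'$ come from $Y$ alone and contribute zero. Therefore
$$\kappa_X^\#(p_1)=\Big(\int_Ae(V_{2i})^{2i}\Big)\,\kappa_{X_i}^\#(U)\ne0 .$$
This proves the first claim.

Now suppose $4i<n$. For $k=2$, each term comes from $A'\times\Sigma$ or $Y'\times\Sigma$. Both have dimension less than $n$, so $\kappa_X^\#(p_2)=0$.

Let $S$ be the fibre of $P\to C$. Both $p_k$ have fibre $S\times F_U$. The fibres of the $q_k$ are the manifolds $U_k|_S$. These are diffeomorphic, because exchanging the two $\Sigma$-summands of $S$ carries $c_1|_S$ to $c_2|_S$ up to homotopy. Thus, after attaching the adapters, the switch $(p_1\#q_2,\ q_1\#p_2)$ is balanced and has different numbers. ∎

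### Proof of Theorem 1

We verify the hypothesis of Lemma 6. For a homogeneous functional $\xi$ on $G_d$, let $\partial_\xi$ be the corresponding graded derivation of $\mathcal C_d$.

Suppose $B=Y_1\times\cdots\times Y_r$, with all factors of positive dimension, and $u_i$ is pulled back from $Y_i$. Expanding the definition of $\Phi$ gives
$$\Phi(u_1,\dots,u_r)=\pm\,\partial_{\xi_1}\cdots\partial_{\xi_r}x_r,\qquad \xi_i=\int_{Y_i}u_i.\tag{5}$$
A nonzero element of word length $r$ has a nonzero $r$-fold derivative. By Proposition 10(B), the functionals in such a derivative may be chosen to come from test bundles.

**Case 1: $x_r$ is not in the subalgebra generated by the $\kappa_X$ with $X$ a Pontryagin class.** Then $d$ is even, and $\partial_\xi x_r\ne0$ for some $\xi$ with $\xi\iota=-\xi$. By Proposition 10(B), there are test bundles $W_i\to Y_i$ whose functionals satisfy
$$\partial_{\xi_1-\xi_1\iota}\,\partial_{\xi_2}\cdots\partial_{\xi_r}x_r\ne0.$$
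The tower $Y_1$ has positive even dimension. Apply the mirror construction to its top step, obtaining $P_1$. Then $P=P_1\times Y_2\times\cdots\times Y_r$ is the mirror construction for the induced step on $\prod Y_i$.

Pull the $W_i$ back to $P$, and call their classes $u_i$. Since $\tau$ reverses orientation,
$$\int_{P_1}(u_1+\tau^*u_1\iota)=\xi_1-\xi_1\iota .$$
So (5) gives (4), with $u=u_1$.

**Case 2: $x_r$ lies in that subalgebra, and $r\ge2$.** Here $\iota$ has no effect on $\Phi$. Choose test bundles $W_i\to Y_i$ with $\partial_{\xi_1}\cdots\partial_{\xi_r}x_r\ne0$, and put $Y=\prod Y_i$. We choose a step $Y\to C$ below, apply the mirror construction, and let $u_i$ be the class of the pullback of $W_i$ to $P$. Since $c$ has degree one, $\Phi(u_1,\dots,u_r)\ne0$.

If some factor, say $Y_2$, has dimension at least 2, use its top step. Then $u_1$ is pulled back from $C$, so $\tau^*u_1=u_1$. The left side of (4) is $2\Phi(u_1,\dots,u_r)\ne0$.

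Otherwise all the $Y_i$ are circles. Use the product step with fibre $Y_1\times Y_2$. The values of $u_2$ are represented by 1-forms supported in the first copy of $Y^\circ$, and those of $\tau^*u_1$ by 1-forms supported in the mirror copy. Their products vanish. The left side of (4) is therefore $\Phi(u_1,\dots,u_r)\ne0$.

In Cases 1 and 2, Lemma 6 now applies with a balanced switch.

**Case 3: $x=\kappa_X$ for a Pontryagin class $X$.** For $d=2$ every such class is near-primitive, so assume $d\ge4$. If $x$ is not near-primitive, Proposition 10(A) gives $1\le i\le n/4$ with $X_i\notin\mathcal N_{d-2}$. If $x$ is not almost primitive, we can take $i<n/4$. Lemmas 12 and 6 finish the proof. ∎

For $d=2$, only Cases 1 and 2 occur. The base $P$ is then an iterated bundle of surfaces of positive genus, and the fibres have genus at least 2. So the total spaces are aspherical, which proves Corollary 3.

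## 5. Proof of Lemma 9

We use three published results.

**(I) Bykovskii's presentation** ([By]; [CP, Theorem B]). Let $U$ be an oriented rational vector space of dimension $r\ge2$, with Steinberg module $\mathrm{St}(U)$. For a basis of $U$, let $\langle v_1,\dots,v_r\rangle$ be its apartment class multiplied by the sign of its orientation. For any lattice $\Lambda\subset U$, the group $\mathrm{St}(U)$ is generated by the symbols of bases of $\Lambda$. Defining relations are symmetry, oddness in each entry, and
$$\langle v_1,v_2,\dots\rangle=\langle v_1,v_1+v_2,\dots\rangle+\langle v_1+v_2,v_2,\dots\rangle .$$

**(II) The Eichler–Shimura–Manin theorem** [Ma, KZ]. Send a cusp form $F$ of level one and weight $2w$ to the odd part of
$$\int_0^{i\infty}F(\zeta)(a-b\zeta)^{2w-2}\,d\zeta .$$
This is an isomorphism onto the space of complex homogeneous polynomials of degree $2w-2$ that are symmetric, odd in each variable and killed by $\mathcal D$. It intertwines the Hecke operators on cusp forms with those on modular symbols, given by (7) below.

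**(III) Vanishing for $SL_3(\mathbb Z)$.** If $M=\mathrm{Sym}^k\mathbb Q^3$ with $k$ odd, then $H^3(SL_3(\mathbb Z);M^*)=0$. This is the case of highest weight $(0,k)$ in [BHHM, Section 6]. The representation is not self-dual, so the Eisenstein cohomology computed there is the whole cohomology. By Borel–Serre duality [BS], the statement is equivalent to
$$\operatorname{Hom}_{SL_3(\mathbb Z)}(\mathrm{St}(\mathbb Q^3),M)=0.$$

### Step 1: reduction to $\mathcal Df=0$

Put
$$f=\frac{X(a^2,b^2,c^2)}{abc}=\sum_ic^{2i-1}g_{X_i}(a,b).$$
Let $\gamma$ be the coefficient of $z_1^{w-1}z_2$ in $X$. Since $\mathcal Dg_1=0$ and $\mathcal Dg_{s_1}=-3$, the hypothesis gives
$$R:=\mathcal Df=\frac{\rho(a,b)}c-3\gamma c^{2w-3},\qquad\rho=\mathcal Dg_{X_0}.\tag{6}$$
For $L_w$ we have $\gamma=\ell_{w-1}\ell_1\ne0$. Subtracting a multiple of $L_w$, we may assume $\gamma=0$.

Put $t=a+b+c$. Expanding and using the symmetry of $f$ gives
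$$\begin{aligned}&R(a,b,c)+R(a+b,c,a)+R(a+b,c,b)-R(a,b,t)\\&\qquad=f(a,b,c)-f(a,b,t)-f(a,c,t)-f(b,c,t).\end{aligned}$$
The right side is symmetric in $a,b,c$. The left side, multiplied by $abct$, equals $\phi(a,b)+\phi(a+b,c)$, where $\phi=ab(a+b)\rho$. Thus $\phi$ satisfies Lazard's symmetric cocycle equation
$$\phi(a,b)+\phi(a+b,c)=\phi(b,c)+\phi(a,b+c).$$

Differentiating at $c=0$ shows that $\partial_b\phi$ is a multiple of $(a+b)^{2w}-b^{2w}$. Since $\phi(a,0)=0$, the polynomial $\phi$ is a multiple of (3). Subtracting a multiple of $s_w$ leaves $\gamma=0$ and makes $\mathcal Df=0$.

For $r=2,3$, let $\mathcal V_r$ be the space of functions $X(y_1^2,\dots,y_r^2)/(y_1\cdots y_r)$ killed by $\mathcal D$, with $X$ symmetric and homogeneous of degree $w$. It remains to prove that $\mathcal V_3=0$.

### Step 2: residues and Hecke operators

For $f\in\mathcal V_3$, its residue $g=(cf)|_{c=0}$ belongs to $\mathcal V_2$. By (6), $\gamma=0$, so **the coefficient of $a^{2w-3}b$ in $g$ vanishes**. We show that the space of these residues is stable under Hecke operators.

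By (I), an element $f\in\mathcal V_r$ and a lattice $\Lambda\subset U$ define a homomorphism
$$\Psi^f_\Lambda:\mathrm{St}(U)\to\operatorname{Frac}(\operatorname{Sym}U).$$
It sends $\langle v_1,\dots,v_r\rangle$ to $f(v_1,\dots,v_r)$ for each basis of $\Lambda$. For such a basis and a prime $p$, put
$$(T_pf)(v_1,\dots,v_r)=\sum_{[\Lambda:\Lambda']=p}\Psi^f_{\Lambda'}\langle v_1,\dots,v_r\rangle.\tag{7}$$
By naturality, the rational function $T_pf$ is independent of the basis. It is therefore symmetric, odd in each variable and killed by $\mathcal D$.

Let $r=3$, and let $v\in\Lambda$ be primitive. Passing to the link of the vertex $\mathbb Qv$ in the Tits building gives a map
$$\partial_v:\mathrm{St}(U)\to\mathrm{St}(U/\mathbb Qv).$$
It kills apartments not containing that vertex, and sends $\langle v_1,v_2,v\rangle$ to $\langle\bar v_1,\bar v_2\rangle$. Checking on bases of $\Lambda$ shows that
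$$\big(v\,\Psi^f_\Lambda(\eta)\big)\big|_{v=0}=\Psi^g_{\Lambda/\mathbb Zv}(\partial_v\eta)\qquad(\eta\in\mathrm{St}(U)).\tag{8}$$

Take $\Lambda$ with basis $a,b,c$. Each $\Psi^f_{\Lambda'}\langle a,b,c\rangle$ has at most simple poles, all on rational hyperplanes. By (8), these poles lie on $abc=0$. Hence $T_pf\in\mathcal V_3$.

Now compute its residue along $c$. The $p+1$ sublattices containing $c$ together contribute $T_pg$. Each of the other $p^2$ has $pc$ as a primitive vector and surjects onto $\Lambda/\mathbb Zc$, so it contributes $g/p$. The residue of $T_pf$ is thus $T_pg+pg$, which proves stability.

### Step 3: the residues vanish

Let $g_L=g_{L_w}$, the part of $\coth a\coth b$ of degree $2w-2$. Since $\mathcal D(\coth a\coth b)=-1$, it lies in $\mathcal V_2$. Since $\ell_w\ne0$, the space $\mathcal V_2$ is the direct sum of $\mathbb Qg_L$ and its subspace of polynomials.

The function $g_L$ is a Hecke eigenvector. To see this, subdivide the cone spanned by $a,b$ into cones that are unimodular for $\Lambda'$, and use $\coth v=1+2\sum_{j\ge1}e^{-2jv}$. This shows that $\Psi^{g_L}_{\Lambda'}\langle a,b\rangle$ is the part of degree $2w-2$ of the meromorphic function
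$$4\sum_\lambda e^{-2\lambda}.$$
Here $\lambda$ runs over the nonzero points of $\Lambda'$ in the cone, with boundary points weighted by $\frac12$. A point of $\Lambda=\mathbb Za+\mathbb Zb$ lies in exactly one sublattice of index $p$, unless it lies in $p\Lambda$, in which case it lies in all $p+1$. Therefore
$$T_pg_L=(1+p^{2w-1})g_L .$$

By (II), multiplicity one and Hecke's bound $a_p=O(p^w)$, the simultaneous eigenvectors in $\mathcal V_2\otimes\mathbb C$ are, up to scalars, $g_L$ and the odd period polynomials of cuspidal eigenforms $F$. Each has a nonzero coefficient of $a^{2w-3}b$:

* For $g_L$, the coefficient is $\ell_{w-1}\ell_1$.
* For $F$, it equals the coefficient of $ab^{2w-3}$, which is a nonzero multiple of $L(F,2w-2)$. As $2w\ge12$, the Euler product converges absolutely at this point, so the value is nonzero.

A nonzero Hecke-stable subspace contains a simultaneous eigenvector over $\mathbb C$. By Step 2, the space of residues is therefore zero.

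### Step 4: conclusion

By symmetry, every $f\in\mathcal V_3$ is now a polynomial, of odd degree $2w-3$. Thus $\Psi^f_{\mathbb Z^3}$ is an $SL_3(\mathbb Z)$-equivariant map
$$\mathrm{St}(\mathbb Q^3)\to\mathrm{Sym}^{2w-3}\mathbb Q^3 .$$
It vanishes by (III), so $f=0$. ∎

## References

[BHHM] J. Bajpai, G. Harder, I. Horozov, M. Moya Giusti, *Boundary and Eisenstein cohomology of $SL_3(\mathbb Z)$*, Math. Ann. 377 (2020); arXiv:1812.03734.

[BS] A. Borel, J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973).

[By] V. Bykovskii, *Generating elements of the annihilating ideal for modular symbols*, Funct. Anal. Appl. 37 (2003).

[CCG] T. Church, M. Crossley, J. Giansiracusa, *Invariance properties of Miller–Morita–Mumford characteristic numbers of fibre bundles*, arXiv:1112.4961.

[CFT] T. Church, B. Farb, M. Thibault, *On the geometric nature of characteristic classes of surface bundles*, J. Topol. 5 (2012); arXiv:1103.0218.

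[CP] T. Church, A. Putman, *The codimension-one cohomology of $SL_n\mathbb Z$*, Geom. Topol. 21 (2017); arXiv:1507.06306.

[E1] J. Ebert, *Algebraic independence of generalized MMM-classes*, Algebr. Geom. Topol. 11 (2011); arXiv:0910.1030.

[E2] J. Ebert, *A vanishing theorem for characteristic classes of odd-dimensional manifold bundles*, J. Reine Angew. Math. 684 (2013).

[GRW] S. Galatius, O. Randal-Williams, *Detecting and realising characteristic classes of manifold bundles*, arXiv:1304.5571.

[KZ] W. Kohnen, D. Zagier, *Modular forms with rational periods*, in *Modular Forms* (Durham, 1983), Horwood, 1984.

[Ma] Yu. Manin, *Periods of parabolic forms and $p$-adic Hecke series*, Math. USSR-Sb. 21 (1973).

[Mi] E. Miller, *The homology of the mapping class group*, J. Differential Geom. 24 (1986).

[Mo] S. Morita, *Characteristic classes of surface bundles*, Invent. Math. 90 (1987).

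[Sa] N. Salter, *Surface bundles over surfaces with arbitrarily many fiberings*, Geom. Topol. 19 (2015); arXiv:1407.2062.
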